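# Monads, theories and absolute tensors beyond local presentability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner and Power showed that the Lawvere theory of a finitary monad on a locally finitely presentable category is its free completion under absolute tensors. We prove this for enriched monads and relative monads on any complete category with any small dense subcategory of arities. We then determine exactly when local presentability can be dropped from the equivalence between nervous monads and theories: this is possible if and only if the weak Vopěnka principle holds. Our enrichment is over a virtual bicategory, and we show that no bicategory with the properties used by Garner and Power can replace it.

## 1. Introduction

### Previous results

Garner [Gar] exhibited the passage from finitary monads on **Set** to Lawvere theories as a free completion under absolute tensors. Garner and Power [GP, Theorem 8.1] extended this to unenriched finitary monads on locally finitely presentable categories, by enriching in a bicategory **LexProf**. To my knowledge, this remains the most general completion theorem of its kind.

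The monad–theory equivalence itself is known more generally.

- Bourke and Garner [BG] proved that nervous monads are equivalent to theories for any small dense subcategory of a locally presentable $\mathcal V$-category, with $\mathcal V$ locally presentable.
- Lucyshyn-Wright and Parker [LP] proved the equivalence whenever the arities are *amenable*, meaning that every theory has free models. They gave sufficient conditions for amenability, including eleutheric arities and small arities in sketchable categories over a locally bounded $\mathcal V$.
- Arkor [Ark] identified theories with relative monads, and Arkor and McDermott [AM1] proved the corresponding nerve theorem. Unenriched antecedents are due to Diers and Lee; see [AM1].

### New results

Let $\mathcal V$ be a complete and cocomplete symmetric monoidal closed category. A *base* $\mathbb A$ is a complete $\mathcal V$-category $E_{\mathbb A}$ with a small dense full subcategory $j\colon A^{op}\to E_{\mathbb A}$.

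To a collection $\mathfrak B$ of bases we attach a virtual bicategory, and we call categories enriched in it *$\mathfrak B$-categories*. We impose a non-degeneracy condition $(*)$ on $\mathfrak B$, which holds for the collection of all bases. A 1-cell is *absolute* if tensors by it are preserved by all $\mathfrak B$-functors. It is *adjoinable* if every $\mathfrak B$-category embeds fully faithfully in one having all tensors by it. A $\mathfrak B$-category is *absolute-tensored* if it has tensors by all adjoinable absolute 1-cells. The remaining terms are defined in §§2–5.

**Theorem A.** *Let $\mathfrak B$ satisfy $(*)$, and let $\mathbb A\in\mathfrak B$.*

1. *A 1-cell $W\colon\mathbb A\to\mathbb B$ is absolute if and only if it has a left adjoint as a profunctor. It is then adjoinable if and only if it sends $E_{\mathbb A}$ into $E_{\mathbb B}$.*
2. *Absolute-tensored $\mathfrak B$-categories are biequivalent to sieved $\mathcal V$-categories. Every $\mathfrak B$-category $\mathcal C$ has a fully faithful free absolute-tensored completion $\mathcal C\to\widehat{\mathcal C}$.*
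3. *One-object $\mathfrak B$-categories of extent $\mathbb A$ are equivalent to $j$-relative monads, and include the nervous monads as a full subcategory. Completion $T\mapsto\widehat T$ is an equivalence from them to the Lawvere $\mathfrak B$-categories over $\mathbb A$, which are equivalent to $\mathbb A$-theories. The composite sends $T$ to its usual theory $L_T$.*
4. *For each Cauchy complete $\mathcal V$-category $K$ there are equivalences, pseudonatural in $T$,*
$$\mathfrak B\text{-}\mathbf{CAT}(\widehat T,\Gamma K)\simeq\mathfrak B\text{-}\mathbf{CAT}(T,\Gamma K)\cong \mathrm{Mod}(L_T,K)_0 .$$
*For $K=\mathcal V$ this is the category of $T$-algebras.*

The theorem of [GP] is the case where $\mathcal V=\mathbf{Set}$ and $\mathfrak B$ consists of the locally finitely presentable categories with their finitely presentable objects. Theorem A also covers every instance of the correspondence of [BG]. Unlike [LP], we do not treat large arities.

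Theorem A obtains every theory from a relative monad. The next theorem says exactly when genuine monads suffice. The *weak Vopěnka principle* (WVP) states that $\mathrm{Ord}^{op}$ has no full embedding into the category of graphs.

**Theorem B.** *The following are equivalent.*

1. *WVP holds.*
2. *For every locally presentable $\mathcal V$ and every base $\mathbb A$, completion under absolute tensors induces an equivalence between nervous monads on $E_{\mathbb A}$ and $\mathbb A$-theories, compatible with semantics.*
3. *For $\mathcal V=\mathbf{Set}$, every theory with finitely many morphisms over a cocomplete base has free models.*

So under WVP the local presentability of the base in [GP] and [BG] can be replaced by completeness. This is a real weakening. The assertion that all cocomplete unenriched bases are locally presentable is equivalent to the full Vopěnka principle [AR, Chapter 6], and WVP does not imply that principle [W1]. Without WVP, the correspondence fails even for finitely many arities in a complete and cocomplete category.

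Lucyshyn-Wright and Parker [LP, §1] remark that it is not known whether nervous monads are precisely the monads in a suitable 2-category. We give a negative answer for bicategories which, like **LexProf**, have finitely complete hom-categories and obtain their semantics from a closed representation.

**Theorem C.** *Give $\mathbf{Set}$ the arities $\{1,2\}$. There is no finitely complete monoidal category with a closed action on $\mathbf{Set}$ whose monoids induce, up to isomorphism, precisely the nervous monads.*

## 2. Preliminaries

Fix an inaccessible cardinal $\kappa$. "Small" means of rank less than $\kappa$, and ordinals are small. Categories may have any set of objects. With these conventions, WVP holds exactly when $\kappa$ is Woodin [W2]. In §§2–5, categories, functors, monads and limits are $\mathcal V$-enriched, and $(-)_0$ denotes the underlying ordinary category.

### 2.1 Profunctors and absolute colimits

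For small $A,B$, a profunctor $M\colon A\nrightarrow B$ is a functor $A^{op}\otimes B\to\mathcal V$. Profunctors form a bicategory **Prof**, in which $-\otimes M$ is left adjoint to $[M,-]$, where
$$(N\otimes M)(a,c)=\int^b N(b,c)\otimes M(a,b),\qquad [M,P](b,c)=\int_a[M(a,b),P(a,c)].$$
For $W\colon A\nrightarrow B$ and $X\colon A\to K$, write $W\cdot X\colon B\to K$ for the functor sending $b$ to the weighted colimit $W(-,b)*X$, when these colimits exist. We have $(W'\otimes W)\cdot X\cong W'\cdot(W\cdot X)$.

We use two standard facts; see [Str] and [KS, §6].

**(F1)** The following conditions on $W$ are equivalent. When they hold, we call $W$ *Cauchy*.

- $W$ has a left adjoint in **Prof**.
- For each $b$, colimits weighted by $W(-,b)$ are preserved by all functors.
- For each $b$, the functor $[A^{op},\mathcal V](W(-,b),-)$ preserves the colimit $W(-,b)*y$, where $y$ is the Yoneda embedding.

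**(F2)** Every category $K$ has a Cauchy completion $K\subseteq QK$. It has all absolute colimits, and each of its objects is an absolute colimit of a small diagram in $K$. Suppose $K\subseteq K_1\subseteq QK$ are full and $K'$ is Cauchy complete. Then restriction is an equivalence from functors $K_1\to K'$ to functors $K\to K'$, and an extension of a fully faithful functor is fully faithful.

### 2.2 Bases, theories and monads

Replacing a base by the essential image of its nerve gives the following description.

A **base** is a pair $\mathbb A=(A,E_{\mathbb A})$. Here $A$ is small, and $E_{\mathbb A}\subseteq[A,\mathcal V]$ is a replete full subcategory containing the representables and closed under small weighted limits. We put $ja=A(a,-)$.

A **model** of $\mathbb A$ in $K$ is a functor $X\colon A\to K$ with $K(k,X-)\in E_{\mathbb A}$ for all $k\in K$. By closure under cotensors, the models in $\mathcal V$ are exactly the objects of $E_{\mathbb A}$.

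An **$\mathbb A$-theory** is an identity-on-objects functor $J\colon A\to L$ which is a model. Morphisms of theories are functors under $A$. Let $\mathrm{Mod}(L,K)\subseteq[L,K]$ be the full subcategory of those $G$ for which $GJ$ is a model, and put $\mathrm{Mod}(L)=\mathrm{Mod}(L,\mathcal V)$. The theory **has free models** if restriction $U\colon\mathrm{Mod}(L)\to E_{\mathbb A}$ has a left adjoint.

The rest of this subsection recalls known results [Ark, AM1, BG, LP]. Write $E=E_{\mathbb A}$. A *$j$-relative monad* $T$ consists of objects $ta\in E$, maps $\eta_a\colon ja\to ta$, and maps $(-)^\dagger\colon E(jb,ta)\to E(tb,ta)$, satisfying the three Kleisli laws [ACU].

Its theory $L_T$ is the opposite of its Kleisli category, so $L_T(a,b)=E(jb,ta)$ and $L_T(a,J-)\cong ta$. Conversely, a theory gives a relative monad with $ta=L(a,J-)$, with $\eta$ given by $J$, and with $\dagger$ the transpose of composition. These constructions form an equivalence.

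An algebra structure $E(jb,X)\to E(tb,X)$ transposes in the same way to an action $L_T(b,c)\otimes Xb\to Xc$ extending that of $A$. Thus $\mathrm{Alg}(T)\cong\mathrm{Mod}(L_T)$ over $E$.

A monad $T$ on $E$ restricts to a relative monad with $ta=Tja$. This gives a comparison functor $N_T\colon E^T\to\mathrm{Mod}(L_T)$ over $E$. The monad is **nervous** if $N_T$ is an equivalence.

**Proposition 2.1** ([BG, LP]). *The functor $T\mapsto L_T$ is fully faithful on nervous monads. Its essential image consists of the theories with free models.*

*Proof.* If $T$ is nervous then $L_T$ has free models.

Conversely, $U$ is a pullback of the strictly monadic functor $[J,\mathcal V]$, so it strictly creates coequalisers of $U$-split pairs. If $U$ has a left adjoint, it is therefore strictly monadic, for a monad $T$ say. By Yoneda, the free model on $ja$ is $L(a,-)$. This identifies $L_T$ with $L$, and $N_T$ with the isomorphism $E^T\cong\mathrm{Mod}(L)$. So $T$ is nervous.

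For nervous $T$, the equivalence $N_T$ is an isomorphism, since both forgetful functors lift isomorphisms uniquely. Let $T,T'$ be nervous. A theory map $H\colon L_T\to L_{T'}$ then induces a functor $E^{T'}\to E^T$ over $E$, which comes from a unique monad map $\alpha$. Thus $\alpha$ is the unique monad map for which $L_\alpha$ and $H$ induce the same functor on models. A theory map is recovered from its effect on the models $L_{T'}(a,-)$, by acting on identities. So $\alpha$ is the unique monad map with $L_\alpha=H$. ∎

## 3. $\mathfrak B$-categories and their tensors

Fix a collection $\mathfrak B$ of bases such that:

> $(*)$ Every object of $\mathcal V$ is isomorphic to $Xa$ for some $\mathbb A\in\mathfrak B$, $X\in E_{\mathbb A}$ and $a\in A$.

This holds whenever $\mathfrak B$ contains the base $(\mathcal I,\mathcal V)$, where $\mathcal I$ is the unit category. In §§3–5, all bases belong to $\mathfrak B$.

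A **1-cell** $\mathbb A\to\mathbb B$ is a profunctor $M\colon A\nrightarrow B$ with $M(a,-)\in E_{\mathbb B}$ for all $a$. A **cell** $(M_n,\dots,M_1)\Rightarrow N$ is a map $M_n\otimes\dots\otimes M_1\to N$ in **Prof**. Composites of 1-cells need not be 1-cells, so these data form only a virtual bicategory. Enrichment in such structures goes back to Leinster [Lei]. General cocompletions in this setting are studied in [AM2]; we construct the one we need explicitly.

A **$\mathfrak B$-category** $\mathcal C$ consists of:

- objects $X$, each with an *extent* $\mathbb A_X\in\mathfrak B$;
- 1-cells $\mathcal C(X,Y)\colon\mathbb A_X\to\mathbb A_Y$;
- associative and unital maps $\mathcal C(Y,Z)\otimes\mathcal C(X,Y)\to\mathcal C(X,Z)$ and $A_X(-,-)\to\mathcal C(X,X)$.

Functors preserve extents. Otherwise, functors and transformations are defined as for categories enriched in **Prof**.

As in [GP], form the *collage* $\int\mathcal C$. It has objects $(X,a)$ with $a\in A_X$, and homs $\mathcal C(X,Y)(a,b)$. The unit maps give functors $\iota_X\colon A_X\to\int\mathcal C$. The unit laws say that
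$$\mathcal C(X,Y)=(\textstyle\int\mathcal C)(\iota_X-,\iota_Y-)$$
as profunctors. So each $\iota_Y$ is a model, and $\mathcal C$ is determined by $\int\mathcal C$ together with these models.

A $\mathfrak B$-functor $F$ amounts to an extent-preserving map on objects and a functor $\int F$ with $(\int F)\iota_X=\iota_{FX}$. By Yoneda, transformations $F\Rightarrow G$ are natural transformations $\int F\Rightarrow\int G$. In particular:

$$\text{one-object }\mathfrak B\text{-categories of extent }\mathbb A\text{ are the same as }\mathbb A\text{-theories.}\tag{1}$$

In the other direction, let $S$ be a collection of models in a category $K$, each labelled by its base. Define $\Gamma(K,S)$ to have the members of $S$ as objects, with homs $K(X-,Y-)$. Write $\Gamma K$ when $S$ contains all models. Evaluation $\varepsilon\colon\int\Gamma(K,S)\to K$, given by $(X,a)\mapsto Xa$, is fully faithful and satisfies $\varepsilon\iota_X=X$.

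The assignment $F\mapsto\varepsilon\circ\int F$ is an isomorphism of ordinary categories
$$\mathfrak B\text{-}\mathbf{CAT}(\mathcal C,\Gamma(K,S))\ \cong\ \{\,G\colon{\textstyle\int}\mathcal C\to K\mid G\iota_X\in S\text{ for all }X\,\}.\tag{2}$$
Its inverse sends $G$ to the $\mathfrak B$-functor $X\mapsto G\iota_X$ that acts on homs by $G$.

Let $W\colon\mathbb A\to\mathbb B$ be a 1-cell. A cell $u\colon W\Rightarrow\mathcal C(X,Y)$ exhibits $Y$ as the **tensor** of $X$ by $W$ if composition with $u$ is a bijection
$$\{(U_n,\dots,U_1)\Rightarrow\mathcal C(Y,Z)\}\longrightarrow\{(U_n,\dots,U_1,W)\Rightarrow\mathcal C(X,Z)\}$$
for all $Z$ and all composable strings of 1-cells $U_i$ from $\mathbb B$ to $\mathbb A_Z$.

**Lemma 3.1.** *The cell $u$ exhibits a tensor if and only if it exhibits $\iota_Y$ as $W\cdot\iota_X$ in $\int\mathcal C$.*

*Proof.* The cell $u$ induces maps $\theta_Z\colon\mathcal C(Y,Z)\to[W,\mathcal C(X,Z)]$, and the displayed function is composition with $\theta_Z$. The codomain of $\theta_Z$ is a 1-cell, because $[W,\mathcal C(X,Z)](b,-)$ is a weighted limit of the functors $\mathcal C(X,Z)(a,-)$.

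If all $\theta_Z$ are invertible, $u$ exhibits a tensor. The converse follows from the case $n=1$ and Yoneda. Finally, invertibility of all components of all $\theta_Z$ is precisely the universal property of the colimits $W(-,b)*\iota_X$. ∎

Let $\mathrm{Abs}(\mathbb A,\mathbb B)$ consist of the Cauchy profunctors $W\colon A\nrightarrow B$ with $W\cdot X\in E_{\mathbb B}$ for all $X\in E_{\mathbb A}$. Taking $X$ representable shows that these are 1-cells. They include the identities, and they are closed under $\otimes$ because adjunctions compose.

For now, *absolute-tensored* means having tensors by all members of $\mathrm{Abs}$. Proposition 4.3 will show that this agrees with the definition in §1.

**Lemma 3.2.** *Let $X\colon A\to K$ be a model and let $W\in\mathrm{Abs}(\mathbb A,\mathbb B)$. If $W\cdot X$ exists, then it is a model.*

*Proof.* By (F1), $K(k,(W\cdot X)-)\cong W\cdot K(k,X-)$, which lies in $E_{\mathbb B}$. ∎

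## 4. Completion under absolute tensors

A **sieved category** is a category $K$ with a collection $S$ of models such that:

- **(S1)** $S$ is closed under isomorphism.
- **(S2)** If $X\in S$ has base $\mathbb A$ and $W\in\mathrm{Abs}(\mathbb A,\mathbb B)$, then $W\cdot X$ exists and lies in $S$.
- **(S3)** Every object of $K$ is isomorphic to a value of a member of $S$.

Sieved categories, functors preserving the specified models, and natural transformations form a 2-category **Siev**. This generalises the partially finitely complete categories of [GP].

**Proposition 4.1.** *$\Gamma$ is a biequivalence from* **Siev** *to the full sub-2-category of absolute-tensored $\mathfrak B$-categories.*

*Proof.* For sieved $(K,S)$, the functor $\varepsilon$ is an equivalence by (S3). So $\Gamma(K,S)$ is absolute-tensored by (S2) and Lemma 3.1.

By (2), $\mathfrak B$-functors $\Gamma(K,S)\to\Gamma(K',S')$ are functors $\int\Gamma(K,S)\to K'$ sending each $\iota_X$ into $S'$. Since $\varepsilon\iota_X=X$ and $S'$ satisfies (S1), precomposition with $\varepsilon$ is an equivalence from $\mathbf{Siev}((K,S),(K',S'))$ to the category of such functors. Hence $\Gamma$ is locally an equivalence.

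Now let $\mathcal C$ be absolute-tensored, and let $S$ be the closure under isomorphism of the models $\iota_X$. By Lemma 3.1, $(\int\mathcal C,S)$ is sieved. The $\mathfrak B$-functor $\mathcal C\to\Gamma(\int\mathcal C,S)$ sending $X$ to $\iota_X$ is fully faithful and essentially surjective, hence an equivalence. ∎

For an arbitrary $\mathfrak B$-category $\mathcal C$, let $S_{\mathcal C}$ consist of the functors into $Q\int\mathcal C$ that are isomorphic to $W\cdot\iota_X$ for some $X\in\mathcal C$ and $W\in\mathrm{Abs}$. Let $K_{\mathcal C}\subseteq Q\int\mathcal C$ be the full subcategory on their values.

Each $\iota_X$ is still a model in $Q\int\mathcal C$. Indeed, every object $k$ there is a small colimit of objects of $\int\mathcal C$, so $(Q\int\mathcal C)(k,\iota_X-)$ is a limit of objects of $E_{\mathbb A_X}$. By Lemma 3.2 and the closure of $\mathrm{Abs}$ under $\otimes$, the pair $(K_{\mathcal C},S_{\mathcal C})$ is sieved.

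Put $\widehat{\mathcal C}=\Gamma(K_{\mathcal C},S_{\mathcal C})$. Under (2), the inclusion $\int\mathcal C\subseteq K_{\mathcal C}$ gives a fully faithful $\eta\colon\mathcal C\to\widehat{\mathcal C}$.

**Proposition 4.2.** *For absolute-tensored $\mathcal D$, restriction along $\eta$ is an equivalence*
$$\mathfrak B\text{-}\mathbf{CAT}(\widehat{\mathcal C},\mathcal D)\to\mathfrak B\text{-}\mathbf{CAT}(\mathcal C,\mathcal D).$$
*An extension of a fully faithful $\mathfrak B$-functor is fully faithful.*

*Proof.* By Proposition 4.1 we may take $\mathcal D=\Gamma(K',S')$ with $(K',S')$ sieved. By the same proposition and (2), the functor in question is then identified with restriction
$$\mathbf{Siev}((K_{\mathcal C},S_{\mathcal C}),(K',S'))\to\{\,G\colon{\textstyle\int}\mathcal C\to K'\mid G\iota_X\in S'\text{ for all }X\,\}.$$
This is fully faithful by (F2), applied with codomain $QK'$.

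Given $G$ on the right, extend it to $\bar G\colon K_{\mathcal C}\to QK'$. By (F1), $\bar G(W\cdot\iota_X)\cong W\cdot(G\iota_X)$. By (S2), and because $K'\subseteq QK'$ preserves absolute colimits, this functor is isomorphic to a member of $S'$. So, up to isomorphism, $\bar G$ takes values in $K'$ and carries $S_{\mathcal C}$ into $S'$. This proves essential surjectivity.

The last assertion follows from the last assertion of (F2). ∎

**Proposition 4.3.** *A 1-cell $W\colon\mathbb A\to\mathbb B$ is absolute if and only if it is Cauchy. It is absolute and adjoinable if and only if $W\in\mathrm{Abs}(\mathbb A,\mathbb B)$.*

*Proof.* A Cauchy 1-cell is absolute by Lemma 3.1 and (F1).

Suppose $W$ is absolute. Put $K=[A^{op},\mathcal V]$, and consider the functors $y\colon A\to K$ and $W\cdot y\colon b\mapsto W(-,b)$. Both are models. Indeed, $K(k,y-)$ is a weighted limit of the functors $A(a,-)$, and $K(k,(W\cdot y)-)$ is a weighted limit of the functors $W(a,-)$. By Lemma 3.1, $W\cdot y$ is the tensor of $y$ by $W$ in $\Gamma K$.

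Each $K(k,-)$ preserves models, so induces a $\mathfrak B$-functor $\Gamma K\to\Gamma\mathcal V$. This must preserve the tensor. By $(*)$, the functor $\varepsilon\colon\int\Gamma\mathcal V\to\mathcal V$ is an equivalence. So Lemma 3.1 shows that $K(k,-)$ preserves each colimit $W(-,b)*y$. Taking $k=W(-,b)$, we see from (F1) that $W$ is Cauchy.

Members of $\mathrm{Abs}$ are adjoinable, by the embedding $\eta$. Conversely, let $W$ be Cauchy and adjoinable, and let $X\in E_{\mathbb A}$. Embed $\Gamma\mathcal V$ fully faithfully in some $\mathcal C$ containing a tensor $Y$ of $X$ by $W$. By $(*)$, choose $Z\in\Gamma\mathcal V$ and $c$ with $Zc$ isomorphic to the unit of $\mathcal V$.

The representable functor on $\int\mathcal C$ at $(Z,c)$ preserves absolute colimits. Hence
$$\mathcal C(Z,Y)(c,-)\cong W\cdot\mathcal C(Z,X)(c,-)\cong W\cdot[Zc,X-]\cong W\cdot X.$$
The left side lies in $E_{\mathbb B}$, because $\mathcal C(Z,Y)$ is a 1-cell. ∎

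Adjoinability is a real condition. If $E\ne[A,\mathcal V]$, the identity profunctor $(A,[A,\mathcal V])\to(A,E)$ is absolute but not adjoinable. Proposition 4.3 shows that $\mathrm{Abs}$ is the largest class of absolute tensors for which fully faithful completions always exist.

## 5. Proof of Theorem A

Parts 1 and 2 are Propositions 4.1–4.3.

**Part 3.** The first sentence follows from (1) and §2.2. Under this identification, a relative monad $T$ becomes the one-object $\mathfrak B$-category with hom $(a,b)\mapsto E_{\mathbb A}(jb,ta)$, and $\int T=L_T$.

A **Lawvere $\mathfrak B$-category over $\mathbb A$** is an absolute-tensored $\mathcal C$ with a distinguished object $X$ of extent $\mathbb A$, such that every object is a tensor of $X$ by a member of $\mathrm{Abs}$. Morphisms are $\mathfrak B$-functors preserving the distinguished object. Two are identified if they are related by an isomorphism which is the identity at that object.

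Let $R(\mathcal C,X)$ be the full one-object subcategory on $X$. This defines a functor $R$ to one-object $\mathfrak B$-categories of extent $\mathbb A$. By construction, $\widehat T$ is a Lawvere $\mathfrak B$-category and $R\widehat T\cong T$. So it suffices to prove that $R$ is fully faithful.

Let $T=R(\mathcal C,X)$. By Proposition 4.2, the inclusion $T\to\mathcal C$ extends, up to isomorphism, to a fully faithful $\widehat T\to\mathcal C$. This extension preserves absolute tensors, so it is essentially surjective. Thus $T\to\mathcal C$ is itself a free completion.

Consequently, for any other Lawvere $\mathfrak B$-category $(\mathcal C',X')$, restriction
$$\mathfrak B\text{-}\mathbf{CAT}(\mathcal C,\mathcal C')\to\mathfrak B\text{-}\mathbf{CAT}(T,\mathcal C')$$
is an equivalence. It is also surjective on objects, since a $\mathfrak B$-functor can be transported along an isomorphism at the single object $X$. So each map $T\to R(\mathcal C',X')$ extends to $\mathcal C$, uniquely up to an isomorphism that is the identity at $X$.

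Hence $R$ is an equivalence, with pseudoinverse $T\mapsto\widehat T$. Composing $R$ with (1) identifies Lawvere $\mathfrak B$-categories with theories, and sends $\widehat T$ to $L_T$.

**Part 4.** If $K$ is Cauchy complete, then $\Gamma K$ is absolute-tensored by Lemmas 3.1 and 3.2. The first equivalence is Proposition 4.2. It is restriction along the unit of a bireflection, so it is pseudonatural. The second is the natural isomorphism (2). The case $K=\mathcal V$ follows from §2.2. ∎

**Recovering Garner–Power.** If $A$ is Cauchy complete, each Cauchy $W$ has the form $A(-,F-)$ for a functor $F\colon B\to A$, and $W\cdot X\cong XF$. Then $K_T\simeq L_T$, and $S_T$ consists, up to isomorphism, of the composites $JF$ for which restriction along $F$ sends $E_{\mathbb A}$ into $E_{\mathbb B}$.

Now take $\mathcal V=\mathbf{Set}$, and let $\mathfrak B$ consist of the bases $(A,\mathrm{Lex}(A,\mathbf{Set}))$ with $A$ finitely complete. Condition $(*)$ is witnessed by the opposite of the category of finite cardinals. The 1-cells are the lex profunctors.

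Every absolute 1-cell is adjoinable here, since for lex $X$ the functor $W\cdot X$ is a filtered colimit of lex functors. The sieves of models are the left-exact sieves of [GP], and $S_T$ is the sieve generated by $J$. So Theorem A specialises to [GP, Theorem 8.1].

## 6. Proof of Theorem B

**(1)⇒(2).** Under WVP, every full subcategory of a locally presentable category that is closed under limits is reflective ([ART]; [AR, Theorem 6.22]).

Let $J\colon A\to L$ be a theory. Then $\mathrm{Mod}(L)$ is the inverse image of $E_{\mathbb A}$ under the continuous functor $[J,\mathcal V]$, so it is closed under weighted limits in $[L,\mathcal V]$. Since $[L,\mathcal V]_0$ is locally presentable, the inclusion has an ordinary left adjoint $r$. The inclusion preserves cotensors, so this adjunction is enriched [Kel, Theorem 4.85].

Thus $X\mapsto r(\mathrm{Lan}_JX)$ is left adjoint to $U$, and every theory has free models. Statement (2) now follows from Proposition 2.1 and Theorem A.

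**(2)⇒(3)** follows from Proposition 2.1.

**(3)⇒(1).** Assume that WVP fails. We construct two reflective subcategories whose intersection has no weakly initial object, and then encode that intersection by a finite theory. Non-reflective intersections of reflective subcategories go back to [AR88, TAR], and the use of a failure of WVP to obstruct reflections goes back to [ART]. We prove what we need directly.

By assumption, there are graphs $G_\alpha$, for $\alpha\in\mathrm{Ord}$, with exactly one homomorphism $g_{\alpha\beta}\colon G_\alpha\to G_\beta$ when $\beta\le\alpha$, and none when $\beta>\alpha$.

### Step 1. Two sequences of structures

Let **Rel** be the category of sets with a unary relation $O$ and binary relations $\prec,R,P$. Morphisms preserve the relations.

Define $H_\beta\in\mathbf{Rel}$ on the disjoint union of $\{\delta:\delta<\beta\}$ and the graphs $G_\delta$ for $\delta<\beta$, as follows.

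- $O$ is the set of ordinals $\delta<\beta$, and $\prec$ is their strict order.
- $R$ is the union of the edge relations of the graphs.
- $P(v,\delta)$ holds exactly when $v\in G_\delta$.

The $H_\beta$ form a continuous increasing chain with $H_0=\varnothing$. Let $M_\alpha$ be $H_{\alpha+1}$ with the one extra relation $\alpha\prec\alpha$.

**Lemma 6.1.** *For all $\alpha,\beta$ there is exactly one morphism $H_\beta\to M_\alpha$. It sends $\delta$ to $\min(\delta,\alpha)$ and acts on $G_\delta$ by $g_{\delta,\min(\delta,\alpha)}$.*

*Proof.* The stated map preserves all four relations.

Let $f$ be any morphism. It preserves $O$, $P$ and $R$, so it restricts to graph homomorphisms $G_\delta\to G_{f(\delta)}$. Hence $f(\delta)\le\min(\delta,\alpha)$, and $f$ is determined by its values on ordinals.

Suppose $\delta$ is least with $\gamma:=f(\delta)<\min(\delta,\alpha)$. Then $f(\gamma)=\gamma$ by minimality. Applying $f$ to $\gamma\prec\delta$ gives $\gamma\prec\gamma$ in $M_\alpha$. This forces $\gamma=\alpha$, a contradiction. ∎

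Let $\mathcal Q\subseteq\mathbf{Rel}$ be the full subcategory of structures isomorphic to an induced substructure of a small product of $M_\alpha$'s.

This subcategory is reflective, with surjective units $X\to qX$. To see this, consider the equalities and relation instances on elements of $X$. For each one that fails under some morphism $X\to M_\alpha$, choose such a morphism. Let $qX$ be the image of $X$ in the resulting small product, with the induced structure. Every morphism from $X$ to an $M_\alpha$, and hence to an object of $\mathcal Q$, factors uniquely through $qX$.

For $Y\in\mathcal Q$ there is at most one morphism $H_\beta\to Y$, by Lemma 6.1. So the ordinals $\beta$ for which one exists form a nonempty initial segment closed under limits. Let $\rho(Y)$ be its largest element, or $\infty$ if it contains every ordinal. If there is a morphism $Y\to Y'$, then $\rho(Y)\le\rho(Y')$.

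### Step 2. Two reflective subcategories

The parity of an ordinal $\lambda+n$, where $\lambda$ is zero or a limit, is that of $n$. For $i=0,1$, put
$$\mathcal Q_i=\{\,Y\in\mathcal Q:\rho(Y)=\infty\text{ or }\rho(Y)\text{ has parity }i\,\}.$$

**Lemma 6.2.** *Each $\mathcal Q_i$ is reflective in* **Rel**, *but $\mathcal Q_0\cap\mathcal Q_1$ has no weakly initial object.*

*Proof.* Fix $X\in\mathbf{Rel}$ and put $X_\beta=q(X+H_\beta)$. Then $\rho(X_\beta)\ge\beta$. Moreover:

> $(\dagger)$ If $Y\in\mathcal Q$ and $\rho(Y)\ge\beta$, then every morphism $X\to Y$ extends uniquely along $X\to X_\beta$.

We first show that some $X_\beta$ lies in $\mathcal Q_i$. There are two cases.

*Case 1: there is $\sigma$ such that $X$ maps to $M_\alpha$ only if $\alpha\le\sigma$.* Then $X_{\sigma+1}$ is an induced substructure of a product $\Pi$ of structures $M_\alpha$ with $\alpha\le\sigma$.

For $\gamma>\sigma$, let $h\colon H_\gamma\to\Pi$ be the unique morphism. For $\sigma\le\delta<\gamma$ and $v\in G_\delta$, Lemma 6.1 gives
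$$h(\delta)=h(\sigma),\qquad h(v)=h(g_{\delta\sigma}v).$$
So $h$ has the same image as its restriction to $H_{\sigma+1}$. By uniqueness, that restriction lands in $X_{\sigma+1}$. Hence $h$ factors through $X_{\sigma+1}$, and $\rho(X_{\sigma+1})=\infty$.

*Case 2: $X$ maps to $M_\alpha$ for arbitrarily large $\alpha$.* Say that $x\in X$ *names* $\delta$ if $f(x)=\min(\delta,\alpha)$ for every $\alpha$ and every $f\colon X\to M_\alpha$. By the case assumption, each $x$ names at most one ordinal. So we can choose $\beta$ of parity $i$ that is not named.

We claim that $\rho(X_\beta)=\beta$. Otherwise there is a morphism $k\colon H_{\beta+1}\to X_\beta$. Put $z=k(\beta)$. By Lemma 6.1, every morphism $X_\beta\to M_\alpha$ sends $z$ to $\min(\beta,\alpha)$. Since the unit is surjective, $z$ is the image of an element of $X$ or of $H_\beta$.

- If $z$ is the image of $x\in X$, then $x$ names $\beta$ by $(\dagger)$. This contradicts the choice of $\beta$.
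- If $z$ is the image of an element of $H_\beta$, choose $\alpha>\beta$ and a morphism $X\to M_\alpha$, and extend it to $X_\beta$. The composite $H_\beta\to M_\alpha$ then has $\beta$ in its image. But by Lemma 6.1 this composite is the inclusion, whose image omits $\beta$.

So the claim holds, and $X_\beta\in\mathcal Q_i$.

Now let $\beta$ be least with $X_\beta\in\mathcal Q_i$. We show that $X\to X_\beta$ is a reflection. Let $X\to Y$ be a morphism with $Y\in\mathcal Q_i$. By $(\dagger)$, it suffices to show that $\rho(Y)\ge\beta$.

Suppose instead that $\delta:=\rho(Y)<\beta$. Then $(\dagger)$ gives a morphism $X_\delta\to Y$, so
$$\delta\le\rho(X_\delta)\le\rho(Y)=\delta .$$
Thus $\rho(X_\delta)=\rho(Y)$ has parity $i$, so $X_\delta\in\mathcal Q_i$. This contradicts the minimality of $\beta$, and proves reflectivity.

Finally, $\mathcal Q_0\cap\mathcal Q_1$ consists of the $Y$ with $\rho(Y)=\infty$, and it contains every $M_\alpha$. If $Y$ were weakly initial in it, each inclusion $H_\alpha\to M_\alpha$ would factor through $Y$. Then $|Y|\ge|\alpha|$ for every ordinal $\alpha$, which is impossible. ∎

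### Step 3. A finite theory without free models

Let $C$ be the finite category with objects $v,o,r_1,r_2,r_3$, whose non-identity arrows are one arrow $o\to v$ and two arrows $r_n\rightrightarrows v$ for each $n$.

Then **Rel** is equivalent to the full subcategory of $[C,\mathbf{Set}]$ on those $X$ for which $Xo\to Xv$ and each $Xr_n\to(Xv)^2$ are injective. This subcategory is reflective, by taking images. So each $\mathcal Q_i$ determines a replete reflective subcategory $\mathcal R_i\subseteq[C,\mathbf{Set}]$.

These subcategories need not contain the representables, so we enlarge them. Put $D=C+1+1$, and write objects of $[D,\mathbf{Set}]$ as triples $(X,S,S')$, where $S$ and $S'$ are sets. Define
$$E_i=\{\,(X,S,S'):S=\varnothing\ \text{ or }\ S'=\varnothing\ \text{ or }\ X\in\mathcal R_i\,\}.$$
Each $E_i$ contains the empty functor and all representables.

Each $E_i$ is also reflective. An object $(X,S,S')$ outside $E_i$ has $S$ and $S'$ nonempty. Every object of $E_i$ that it maps to therefore has first component in $\mathcal R_i$. So its reflection is obtained by reflecting $X$ into $\mathcal R_i$.

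It follows that $\mathbb A=(D+D,\ E_0\times E_1)$ is a complete and cocomplete base.

Let $\mathbb I$ be the category with objects $0,1$ and exactly one arrow between each ordered pair of objects. Put $L=D\times\mathbb I$, and let $J\colon D+D\to L$ be the identity-on-objects inclusion. For every object $(d,i)$ of $L$,
$$L((d,i),J-)\cong(D(d,-),D(d,-))\in E_0\times E_1.$$
So $L$ is an $\mathbb A$-theory, and it has finitely many morphisms.

A model of $L$ consists of an object of $E_0$, an object of $E_1$, and an isomorphism between them in $[D,\mathbf{Set}]$. Hence $\mathrm{Mod}(L)\simeq E_0\cap E_1$, and $U$ corresponds to the diagonal functor.

Suppose $U$ had a left adjoint. Since $E_0\times E_1$ is reflective, the diagonal $E_0\cap E_1\to[D,\mathbf{Set}]^2$ would have one too. Let $(Y,S,S')$ be its value at the pair $((\varnothing,1,1),\varnothing)$.

The unit shows that $S$ and $S'$ are nonempty, so $Y\in\mathcal R_0\cap\mathcal R_1$. For every $Z\in\mathcal R_0\cap\mathcal R_1$, the universal property gives a morphism $(Y,S,S')\to(Z,1,1)$. So $Y$ is weakly initial in $\mathcal R_0\cap\mathcal R_1$, contradicting Lemma 6.2.

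Thus $L$ does not have free models, and (3) fails. ∎

## 7. Proof of Theorem C

Take the arities $\{1,2\}$, and let $T$ be a monad on **Set**. A model of $L_T$ is a set with an operation for each unary and binary term of $T$, such that variables act as projections and substitution is respected. A morphism of models is a function commuting with these operations.

The free-magma monad is nervous. Indeed, by induction on terms, a model of its theory is exactly the one determined by the operation attached to $x\cdot y$. Morphisms of models are then exactly the magma homomorphisms.

Suppose $\mathcal M$ is a monoidal category as in the statement, with action $*$. Closedness means that each functor $-*X\colon\mathcal M\to\mathbf{Set}$ has a right adjoint $\langle X,-\rangle$. Some monoid $V\in\mathcal M$ induces the free-magma monad. So
$$V*X\cong\coprod_{n\ge1}B_n\times X^n,$$
where $B_n$ is the nonempty set of bracketings of $n$ letters. We construct a monoid whose monad is not nervous.

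Let $X=\{0,1\}$, and consider the relations
$$R_1=\{(x,y):x\le y\},\qquad R_2=\{(x,y):x\ne y\}.$$
Let $\Delta$ be the finite diagram of sets formed by $X$, $R_1$, $R_2$ and the four projections. The end $N=\int_d\langle\Delta d,\Delta d\rangle$ is a finite limit in $\mathcal M$, and satisfies
$$\mathcal M(U,N)\cong\mathrm{Nat}(U*\Delta,\Delta).$$
Let $e\colon N*\Delta\to\Delta$ be the universal transformation. The transposes of $I*\Delta\cong\Delta$ and of $e\circ(N*e)$ make $N$ a monoid for which $e$ is an action.

Put $T=N*(-)$. Then $X$, $R_1$ and $R_2$ are $T$-algebras, and the projections are homomorphisms. So every term operation of the algebra $X$ preserves $R_1$ and $R_2$. That is, it is monotone and commutes with negation.

*All unary and binary term operations of $X$ are projections.* A binary operation $f$ that is monotone and commutes with negation has $f(0,0)=0$, $f(1,1)=1$ and $f(0,1)\ne f(1,0)$. So it is a projection. Likewise, a unary one is the identity.

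*The ternary majority operation is a term operation of $X$.* Majority preserves $R_1$ and $R_2$. So we can define a natural transformation $V*\Delta\to\Delta$ using majority on the summands with $n=3$, and the first projection on all other summands. It equals $e\circ(m*\Delta)$ for some $m\colon V\to N$.

Choose a bracketing of three distinct variables. This is an element of $V*3$, and $m*3$ sends it to an element of $T3$. By naturality, the term operation of that element on $X$ is majority.

Unary and binary terms act on the product algebra $X^3$ by the same projections as on $X$. So every function $X^3\to X$ is a morphism of $L_T$-models.

Let $h\colon X^3\to X$ be the characteristic function of $(1,1,1)$. It vanishes on $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$, but takes the value $1$ on their coordinatewise majority. So $h$ is not a $T$-algebra homomorphism.

Thus $N_T$ is not full, and $T$ is not nervous. This is a contradiction. ∎
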